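\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand\CH{{\mathcal H}}
\newcommand\e{\mathrm{e}}
\newcommand\ep{\epsilon}
\newcommand\G{\Gamma}

\begin{document}

\title{Uniqueness of Noncommutative M-branes from Covariant Open Supermembranes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the linear boundary conditions of an open supermembrane in a constant three-form that preserve at least eleven supercharges. No ansatz is made for the brane, the flux or the fermionic condition. Every solution extends to one with sixteen supercharges, and these are listed. In particular, the conjectured uniqueness of the gluing condition for the noncommutative (NC) M5-brane is proved. The bound is optimal: we construct an M9-brane with a lightlike flux and ten supercharges, the most that an M9-brane with flux can preserve. We also show that nine supercharges force the nonlinear self-duality of the flux on an M5-brane, while eight do not.
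\end{abstract}

\maketitle

An open supermembrane \cite{BST,Strominger} probes the branes of M-theory much as an open string probes D-branes. Its $\kappa$-variation leaves surface terms, whose cancellation restricts where the membrane can end. Without flux, a gluing matrix given by one product of gamma matrices allows Dirichlet $p$-branes with $p=1,5,9$ \cite{EMM,dWPP}. The last two are the M5-brane and the Ho\v{r}ava-Witten M9-brane \cite{HW}.

In the presence of a constant three-form, the known solutions come from trial gluing matrices. Ezawa, Matsuo and Murakami \cite{EMM} found a family on the M5-brane. They conjectured that it is the only linear boundary condition, so that self-duality of the flux is unavoidable. Sakaguchi and Yoshida \cite{SY} derived the self-duality condition \cite{HSW,SW} for two-term gluing matrices, found an M2-brane with a critical flux, and left the uniqueness open. Intersections with eight supercharges followed in \cite{SY2}, and half supersymmetric NC M9-branes were proposed in \cite{HaSa}.

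The same algebraic equations occur in the superembedding approach \cite{CS}. There the five-brane solution is due to Howe and Sezgin \cite{HS} (see \cite{GSS} for a recent treatment), and the nine-brane multiplet was found to be frozen \cite{HKSS}. These works fix the dimension of the brane, take sixteen fermionic directions, and parametrize them as a graph over the chiral spinors.

In this letter we drop these assumptions and let the boundary fermion range over an arbitrary subspace, of dimension $N$. We find all solutions with $N\ge11$, and show that self-duality follows already from $N\ge9$. Both bounds are sharp. The conjecture of \cite{EMM} is the special case $p=5$, $N=16$. The main tool is that a membrane boundary condition contains an open string boundary condition for each spacelike direction along the brane.

\medskip

We use the Green-Schwarz action in flat spacetime as in \cite{SY}, with no extra boundary fields. Let $W\subset\mathbb R^{1,10}$ be the $(p+1)$-dimensional space of Neumann directions, with indices $a,b,\ldots$, and let $\CH$ be a real constant three-form on $W$. The Dirichlet directions carry indices $I,I'$. On the boundary, $\theta$ and its variations are required to lie in a real subspace $L$ of the Majorana spinors $S=\mathbb R^{32}$. We put $N=\dim L$. A gluing condition $\theta=M\theta$ is the case where $L$ is an eigenspace of $M$.

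The variation $\delta_\kappa X^A=-i\bar\theta\G^A\delta_\kappa\theta$ respects the Dirichlet conditions when $\bar\theta\G^I\delta_\kappa\theta=0$. The surface term of lowest order in $\theta$ is
\[
-i\left[\bar\theta\G_{ab}\delta_\kappa\theta
+\CH_{abc}\bar\theta\G^c\delta_\kappa\theta\right]\dot X^aX'^b\,.
\]
Supersymmetry gives the same expressions, with a constant element of $L$ in place of $\delta_\kappa\theta$. When they vanish on $L$, so do all surface terms of higher order \cite{EMM,SY}, and $N$ supercharges survive.

The matrices in these bilinears are symmetric, so we may use a single commuting spinor $\ep$. With
\[
K^A(\ep)=\bar\ep\,\G^A\ep\,,\qquad \Omega_{AB}(\ep)=\bar\ep\,\G_{AB}\ep\,,
\]
the conditions, which are those of \cite{EMM}, read
\begin{equation}
K\in W\,,\quad \Omega_{ab}+\CH_{abc}K^c=0\quad\text{for all }\ep\in L\,.
\label{cond}
\end{equation}
We call $(W,\CH,L)$ a solution when (\ref{cond}) holds. Below, $e_A$ is an orthonormal frame, $e^A$ is its dual, and $e^{012}=e^0\wedge e^1\wedge e^2$.

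\medskip

\noindent{\bf Result (A):} {\it Let $N\ge11$. Then $(W,\CH,L)$ is a solution if and only if $M\ep=\ep$ on $L$, where, in a suitable frame, one of the following holds.}

\smallskip

\noindent (i) $p=1$ or $9$, $\CH=0$ and $M=\pm\G^{01\cdots p}$.

\noindent (ii) $p=2$ or $3$, $\CH=-e^{012}$ and $M=\G_{012}$.

\noindent (iii) $p=5$, and with $\G_W=\pm\G^{012345}$,
\begin{eqnarray}
&&M=(1+2\hat h)\G_W\,,\quad \hat h=\tfrac16h_{abc}\G^{abc}=\hat h\G_W\,,\nonumber\\
&&\CH_{abc}=4h_{abd}(m^{-1})^d{}_c\,,\label{M5}\\
&&m_{ab}=\eta_{ab}-2h_{acd}h_b{}^{cd}\,,\quad \det m\ne0\,.\nonumber
\end{eqnarray}

\noindent (iv) $W$ is degenerate with null direction $\ell=e_0+e_1$, $i_\ell\CH=0$ and $M=\G_{01}$.

\smallskip

\noindent{\it In (i)--(iii), $W$ is spanned by $e_0,\ldots,e_p$. In (iii), a nonzero $\CH$ determines the sixteen-dimensional space $\{M\ep=\ep\}$ uniquely.}

\medskip

The relation $\hat h=\hat h\G_W$ says that $h$ is self-dual. A flux of the form (\ref{M5}) is what is meant by a nonlinearly self-dual one \cite{HS,HSW}, and (iii) is the family of \cite{EMM}.

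\medskip

\noindent{\bf Result (B):} {\it If $W=\mathbb R^{1,5}$ and $N\ge9$, the flux of any solution has the form (\ref{M5}).}

\medskip

\noindent{\bf Result (C):} {\it There are solutions with $W=\mathbb R^{1,9}$, $\CH\ne0$ and $N=10$. There are solutions with $W=\mathbb R^{1,5}$ and $N=8$ whose flux is not of the form (\ref{M5}).}

\medskip

Let us first collect some standard properties of the bilinears \cite{GP}. The metric is mostly plus and the gamma matrices are real, with $\G_0$ antisymmetric and the others symmetric. We set $\bar\ep=\ep^T\G_0$ and $\G_v=v^A\G_A$, and denote the tenth spatial direction by $\natural$. The matrix $\G_0\G^{A_1\cdots A_n}$ is symmetric for $n=1,2,5$ and antisymmetric for $n=0,3,4$. The Fierz identity is
\begin{equation}
\Omega_{AB}K^B=0\,.\label{Fierz}
\end{equation}

Since $K^0=|\ep|^2$ and $K^i=\ep^T\G_{0i}\ep$, the vector $K$ is future causal and vanishes only for $\ep=0$. It is proportional to a null vector $\ell$ exactly when $\ep$ lies in the sixteen-dimensional space $S_\ell=\ker\G_\ell$. For $\ell=e_0+e_1$ this is the space $\G_{01}=1$.

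For a unit spacelike vector $u$, write $\ep=\ep_++\ep_-$ with $\G_u\ep_\pm=\pm\ep_\pm$, and put $k_\pm=K(\ep_\pm)$. From $\bar\ep_\pm\G_u=\mp\bar\ep_\pm$ we have $k_\pm\perp u$ and
\begin{equation}
K-(K\cdot u)u=k_++k_-\,,\qquad i_u\Omega=k_--k_+\,.
\label{split}
\end{equation}
Applying (\ref{Fierz}) to $\ep_\pm$ shows that $k_\pm$ are null.

Now take $u\perp K$ in (\ref{split}). If $K$ is null, both $k_\pm$ are proportional to $K$, so the restriction of $\Omega$ to $K^\perp$ vanishes. If $K$ is timelike, $(i_u\Omega)^2=-K^2\equiv|K|^2$. Then $Ju=i_u\Omega/|K|$ is an antisymmetric isometry of $K^\perp$, that is, an orthogonal complex structure.

\medskip

These facts settle the cases in which $W$ is not Lorentzian. A spacelike $W$ contains no causal vector, so $L=0$. For a degenerate $W$, the condition $K\in W$ means $L\subset S_\ell$. Then $\Omega$ vanishes on $W\subset\ell^\perp$, and (\ref{cond}) reduces to $i_\ell\CH=0$. This is (iv).

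From now on $W$ is Lorentzian and $L\ne0$. We take $p\ge1$ and return to $p=0$ later. For a unit spacelike $u\in W$, let $U=W\cap u^\perp$, and define an antisymmetric map $F$ of $U$ by
\[
(Fv)\cdot w=\CH(u,v,w)\,.
\]
By (\ref{split}), the condition $K\in W$ and the components of (\ref{cond}) with one index along $u$ are equivalent to
\begin{equation}
k_-^\perp=-k_+^\perp\,,\qquad (1-F)k_-^U=(1+F)k_+^U\,.
\label{string}
\end{equation}
The superscripts denote projections to $W^\perp$ and $U$. We call $\CH$ critical if $\det(1-F)=0$ for some $u$.

\subsubsection*{M2-brane with a critical flux}

We will show that a critical flux with $N\ge9$ gives (ii). By antisymmetry $F$ has both eigenvalues $\pm1$, and their eigenvectors are null. We may choose the frame so that $u=e_1$ and the eigenvectors are $e_0\pm e_2$. Then $Fe_2=e_0$, so $\CH_{012}=-1$, and the $(12)$ component of (\ref{cond}) is
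\[
\ep^T(\G_{012}-1)\ep=0\,.
\]
Since $\G_{012}$ is a symmetric involution, $\G_{012}\ep=\ep$ on $L$.

Let $\mu,\nu\le2$ and $j,k\ge3$. On the space $\G_{012}=1$ we have $K^j=\Omega_{\mu j}=0$, and the $(\mu\nu)$ components of (\ref{cond}) hold by $SO(1,2)$ covariance. The remaining ones are $\CH_{\mu j\nu}K^\nu=0$ and, for $j\ne k$,
\[
\ep^T(\G_{0jk}+\CH_{jk0}+\CH_{jk1}\G_{01}+\CH_{jk2}\G_{02})\ep=0\,.
\]
On this sixteen-dimensional space, $\G_{01}$, $\G_{02}$ and $\G_{0jk}$ are anticommuting symmetric involutions. Any nonzero combination of them and the unit matrix is therefore definite on an eight-dimensional subspace. Its quadratic form cannot vanish on $L$ when $N\ge9$.

Hence $\CH_{\mu\nu j}=0$, and $W$ has at most one direction $j\ge3$. This is (ii), and the same equations show that (ii) is a solution. In the rest of the proofs of (A) and (B), $\CH$ is not critical.

\subsubsection*{Rigidity of the gluing condition}

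Equation (\ref{string}) now becomes
\begin{equation}
k_-=Rk_+\,,\qquad R=\frac{1+F}{1-F}\oplus(-1)
\label{R}
\end{equation}
on $u^\perp=U\oplus W^\perp$, and it gives
\begin{equation}
K^U=2(1-F)^{-1}k_+^U\,.\label{KU}
\end{equation}
The Lorentz transformation $R$ is the usual reflection matrix of a D-brane \cite{EMM}, as expected from double dimensional reduction \cite{DHIS}. Its determinant is $(-1)^p$. By (\ref{R}), the maps $\ep\mapsto\ep_\pm$ are injective on $L$, and $R$ preserves the time orientation.

We need to pass from the quadratic relation (\ref{R}) to a linear one. This is where the number eleven enters.

\medskip

\noindent{\bf Lemma:} {\it Let $f,\tilde f:E\to S$ be injective linear maps on a space of dimension $N$, each with image in an eigenspace of $\G_u$. Suppose $K(f\psi)=K(\tilde f\psi)$ for all $\psi$. If $N\ge9$, then $K(fE)$ is the whole future light cone of $u^\perp$. If $N\ge11$, then $\tilde f=\pm f$.}

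\medskip

To prove it, let $\Delta$ and $\tilde\Delta$ be the eigenspaces containing $fE$ and $\tilde fE$. For a null direction $\ell\perp u$, each of them meets $S_\ell$ in eight dimensions. Hence
\[
E_\ell=f^{-1}(S_\ell)=\tilde f^{-1}(S_\ell)
\]
has dimension at least $N-8$. This gives the first statement.

Call $\ell$ regular if $\dim E_\ell=N-8$, or equivalently if
\begin{equation}
\tilde fE+(\tilde\Delta\cap S_\ell)=\tilde\Delta\,.\label{reg}
\end{equation}
This is an open condition. Regular directions exist by Sard's theorem, because the sets $E_\ell\setminus0$ are the fibers of a smooth map from $E\setminus0$ onto the eight-sphere of null directions. The union of the regular $E_\ell$ therefore has interior points in $E$.

Fix a regular $\ell$, and a frame with $\ell=e_0+e_1$ and $u=e_\natural$. Let $j,k=2,\ldots,9$. Take $\psi_1,\psi_2\in E_\ell$ such that $\zeta_r=f\psi_r$ are orthonormal. The sets $\{\G_j\zeta_1\}$ and $\{\G_j\zeta_2\}$ are orthonormal bases of the same eight-dimensional space, so
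\begin{equation}
\G_j\zeta_2=\omega_{jk}\G_k\zeta_1\,,\qquad
\omega_{jk}=\zeta_2^T\G_{jk}\zeta_1\,.
\label{omega}
\end{equation}
Here $\omega$ is orthogonal and antisymmetric, so $\omega^2=-1$.

Consider $\rho_j=\G_j\tilde f\psi_2-\omega_{jk}\G_k\tilde f\psi_1$. Polarizing $K(f\psi)=K(\tilde f\psi)$ and using (\ref{omega}), we find $\bar\chi\rho_j=0$ for $\chi\in\tilde fE$. The same holds for $\chi\in S_\ell$, because $\rho_j\in S_\ell$ and $\G_0$ anticommutes with $\G_{01}$. By (\ref{reg}) it holds for all $\chi\in\tilde\Delta$. But $\rho_j$ lies in the opposite eigenspace of $\G_u$, which is dual to $\tilde\Delta$ under this pairing. Thus $\rho_j=0$.

It follows that both $f\psi_1+if\psi_2$ and $\tilde f\psi_1+i\tilde f\psi_2$ are annihilated by all $\G_j-i\omega_{jk}\G_k$. These span four fermionic annihilation operators on the sixteen-dimensional space $S_\ell\otimes\mathbb C$, whose vacuum is unique up to a factor. So $f$ and $\tilde f$ map each two-plane of $E_\ell$ to the same two-plane.

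If $N\ge11$, then $\dim E_\ell\ge3$, and every line in $E_\ell$ is the intersection of two planes. Hence $\tilde f\psi$ is proportional to $f\psi$, and comparison of $K^0$ gives $\tilde f\psi=\pm f\psi$. The union of $\ker(\tilde f-f)$ and $\ker(\tilde f+f)$ thus has interior points, so one of them is $E$. This proves the lemma.

\medskip

Extend $R$ by $u\mapsto(\det R)u$ to a proper orthochronous transformation of $\mathbb R^{1,10}$, and let $g$ be a spin lift. Equation (\ref{R}) says $K(\ep_-)=K(g\ep_+)$, so the lemma applies with $E=L$. For $N\ge9$ we learn that $k_+$ sweeps out the future light cone of $u^\perp$. For $N\ge11$ we obtain $\ep_-=\pm g\ep_+$. Since $\G_ug\ep_+=(\det R)g\ep_+$, this forces $p$ to be odd.

For odd $p$ the lift can be written explicitly. Since $R$ preserves the time orientation, the real eigenvalues of $F$ lie in $(-1,1)$. We may therefore lift the path $(1+tF)/(1-tF)$, $0\le t\le1$, to the spin group of $U$, starting from the identity. Call its end point $c(F)$. It depends continuously on $u$, and $c(-F)=c(F)^{-1}$. With $\G_\perp=\G_{p+1}\cdots\G_\natural$, put
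\begin{eqnarray}
&&g_u=c(F)\G_u\G_\perp\,,\nonumber\\
&&L_u^s=\{\psi+sg_u\psi~|~\G_u\psi=\psi\}\,,\quad s=\pm1\,.
\label{Lu}
\end{eqnarray}
Each $L_u^s$ has dimension sixteen and satisfies (\ref{string}). We have shown that $N\ge11$ implies $L\subset L_u^{s(u)}$ for every $u$, with a unique sign $s(u)$.

For $p\ge3$ we can rotate $u$ to $-u$ inside $W$. The sign $s$ is constant by continuity, while $\ep_+$ and $\ep_-$ are exchanged. Since $c(F)$ commutes with $\G_u\G_\perp$,
\[
\ep_+=g_{-u}g_u\ep_+=-(\G_u\G_\perp)^2\ep_+=-(-1)^{\frac{11-p}2}\ep_+\,.
\]
This excludes $p=3$ and $7$, and leaves $p=1,5,9$.

For these values $\G_\perp^2=1$. When $F=0$, the spaces (\ref{Lu}) are the eigenspaces of $\G_\perp=\pm\G^{01\cdots p}$, which are the known solutions without flux \cite{EMM}. This settles $p=1$.

It also excludes $p=0$. By (\ref{Fierz}), a solution with $W=\mathbb Re_0$ remains a solution when $e_1$ is added to $W$. For $N\ge11$ its $K$ would then be null, which contradicts $K\in\mathbb Re_0$.

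\subsubsection*{Noncommutative M5-brane}

Let $p=5$, and fix $u$ and $s$. We first show, with no condition on $N$, that $L_u^s$ is a solution for a flux $\CH'$ of the form (\ref{M5}) with $i_u\CH'=i_u\CH$. This is a spinorial counterpart of the description of a self-dual field by its components along one direction \cite{PS}.

The space $L_u^s$ is invariant under the $\G_{II'}$. They generate the algebra of $2\times2$ quaternionic matrices, whose irreducible module has real dimension eight. Let $S^\pm$ be the eigenspaces of $\G_W$.

Suppose that $L_u^s$ meets both $S^+$ and $S^-$ nontrivially. It is then the sum of the two intersections, and so is invariant under $\G_W$. The map $\ep\mapsto\G_W\ep$ preserves $K^a$ and reverses $\Omega_{ab}$, so (\ref{string}) gives $FK^U=0$. By (\ref{KU}) we get $F=0$. But then $L_u^s$ is $S^+$ or $S^-$, a contradiction.

We can thus choose the sign of $\G_W$ so that $L_u^s\cap S^-=0$. Then $L_u^s$ is the graph of a map $S^+\to S^-$ commuting with the $\G_{II'}$. The commutant of the $\G_{II'}$ has dimension $64$ and is generated by the $\G^a$. Keeping its odd elements, and using $\G_W=1$ on $S^+$, we find that $L_u^s$ consists of
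\[
\ep=\psi+(\G_v+\hat h)\psi\,,\qquad\psi\in S^+\,,
\]
for some $v\in W$ and $\hat h=\hat h\G_W$. The condition $K^I=2\bar\psi\G^I\G_v\psi=0$ gives $\G_vS^+=0$. Since $S^+$ is invariant under the Lorentz group of $W$, this implies $v=0$.

Put $k=K(\psi)$. The rank-one part of $\G_{ab}\hat h$ is $-h_{abc}\G^c$, and its rank-five part is this times $\G_W$. Hence $\bar\psi\G_{ab}\hat h\psi=-2h_{abc}k^c$. Also $\hat h^2=0$, so $\hat h\G_a\hat h=h_{abc}\G^{bc}\hat h$. Therefore
\begin{equation}
\Omega_{ab}=-4h_{abc}k^c\,,\qquad K_a=m_{ab}k^b\,.
\label{bil}
\end{equation}

The vectors $k$ fill an open subset of $W$. To see this, take $\psi=\psi_1+\psi_2$ with $\psi_1,\psi_2\in S^+$ nonzero and of opposite $\G_{01}$ eigenvalues. For fixed $\psi_1$, the equations $k^2=\cdots=k^5=0$ are four linear conditions on the eight components of $\psi_2$. A nonzero solution gives a timelike $k$, and Lorentz transformations and scalings give an open set.

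We may therefore polarize (\ref{Fierz}) in $k$:
\begin{equation}
h(w,mk,k')+h(w,mk',k)=0
\label{pol}
\end{equation}
for all $w,k,k'\in W$. By (\ref{KU}), $m$ has rank at least five. If $mk=0$, then (\ref{pol}) shows that the two-form $i_kh$ has a kernel of dimension at least five, so it vanishes. The definition of $m$ then gives $k=mk=0$. Thus $m$ is invertible.

Now (\ref{pol}) says that $\CH'_{abc}=4h_{abd}(m^{-1})^d{}_c$ is totally antisymmetric, and (\ref{bil}) says that $(W,\CH',L_u^s)$ is a solution. Since (\ref{string}) holds for both fluxes and the $K^U$ span $U$, we have $i_u\CH'=i_u\CH$. The space $(1+\hat h)S^+$ is the $+1$ eigenspace of $M$ in (\ref{M5}). The same computation shows that every self-dual $h$ with $\det m\ne0$ gives a solution.

\medskip

Let $N\ge11$, so that $L\subset L_u^s$. Subtracting the two versions of (\ref{cond}) gives $i_K(\CH-\CH')=0$ on $L$. By (\ref{KU}) and the lemma, these $K$ span at least five dimensions. Hence $\CH=\CH'$, which is (iii).

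Suppose that two different sixteen-dimensional spaces solve (\ref{cond}) for the same $\CH$. For every $u$ they must be $L_u^+$ and $L_u^-$, which are exchanged by $\G_u$. Each is then invariant under all $\G_u\G_{u'}$, and so under the Lorentz group of $W$. Since the space determines the flux, $\CH$ is Lorentz invariant and vanishes. This proves the uniqueness stated in (A).

As a check, take $\G_W=\G^{012345}$ and $h_{012}=h_{345}=\frac12\tan\frac\varphi2$. Then (\ref{M5}) gives
\[
\CH_{012}=\sin\varphi\,,\qquad\CH_{345}=\tan\varphi\,,
\]
which is the solution of \cite{SY}.

\subsubsection*{Self-duality from nine supercharges}

We next prove (B). For $N=9$ or $10$ only the first part of the lemma is available, but it suffices to determine the flux. We may assume $\CH\ne0$ and choose $u$ with $F\ne0$. Write $\CH=u\wedge i_u\CH+G$, where $G$ is a three-form on $U$. We will show that $F$ determines $G$ up to sign.

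Let $x\in U$ be a future null vector which is not an eigenvector of $F$. Such $x$ form a nonempty open subset of the light cone. Put
\[
P=(1+F)x\,,\qquad Y=W\cap P^\perp\,.
\]
Since $Fx\perp x$, we have $P^2=(Fx)^2>0$. Thus $Y$ is a five-dimensional Lorentzian space containing $u$. By (\ref{KU}), $P\cdot K=2x\cdot k_+\le0$ on $L$. The lemma provides $\ep_0\in L$ with $k_+=x$, and for it equality holds.

Now let $u'\in Y$ be any unit spacelike vector, and denote the associated quantities by primes. On $L$ we have
\[
P\cdot K=2x'\cdot k'_+\,,\qquad x'=(1+F')^{-1}P\,.
\]
This is nonpositive while $k'_+$ sweeps out the future light cone of $u'^\perp$, so $x'$ is future causal. It vanishes at $\ep_0$, so $k'_+(\ep_0)$ is proportional to $x'$. From here on all bilinears are evaluated at $\ep_0$. We obtain $k'_\pm\in U'$ and
\begin{equation}
(1+F')k'_+=(1-F')k'_-=\lambda P\,,\qquad\lambda>0\,.
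\label{touch}
\end{equation}

Contracting with $k'_\pm$ gives $k'_\pm\in Y$. These two null vectors are not parallel, since otherwise (\ref{touch}) would make $P$ null. Taking $u'\perp K$, we see that $K=k'_++k'_-$ is timelike and that $Ju'\propto k'_--k'_+$ lies in $Y$. So the four-dimensional space $Z=Y\cap K^\perp$ is invariant under $J$.

Equation (\ref{touch}) also gives $F'(k'_+-k'_-)=2\lambda P-K$. Hence $\CH(u',Ju',w)=0$ for all $u',w\in Z$. Every three-plane in $Z$ contains a complex line, so $\CH$ vanishes on $Z$. The rest of $\CH|_Y$ is fixed by $i_K\CH=-\Omega|_W$. We can therefore choose an orthonormal frame of $Y$, with $e_0$ along $K$, in which
\[
\CH|_Y=e^0\wedge(e^{12}+e^{34})\,,\quad
u=\sinh\beta\,e_0+\cosh\beta\,e_1\,.
\]

The vector $t=\cosh\beta\,e_0+\sinh\beta\,e_1$ is the unit vector along $K^U=2(1-F)^{-1}x$, so it depends only on $F$ and $x$. On $Y\cap U$, with coframe $t^*,e^2,e^3,e^4$, we have
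\begin{eqnarray}
i_u\CH&=&-t^*\wedge e^2+\sinh\beta\,e^{34}\,,\nonumber\\
G&=&\cosh\beta~t^*\wedge e^{34}\,.\nonumber
\end{eqnarray}
Given $t$, the first line determines $e_2$, hence the $(34)$ plane, and also $|\beta|$. Thus $F$ and $x$ determine $G$ on $U\cap P^\perp$ up to sign.

The same argument applies to the solution $(W,\CH',L_u^s)$ of the previous section. It has the same $F$, and it is not critical because $p=5$ and its dimension is sixteen. With $G'=\CH'|_U$, we conclude that $P\wedge(G-G')=0$ or $P\wedge(G+G')=0$ for each $x$. One of these closed conditions holds on an open set of $x$. The corresponding $P$ span $U$, so $G=\pm G'$.

For the upper sign $\CH=\CH'$. For the lower sign, $\CH$ is obtained from $\CH'$ by reflecting $u$ and reversing the overall sign. Both operations preserve the family (\ref{M5}), the first by reversing $\G_W$. This proves (B).

\subsubsection*{M9-brane and lightlike flux}

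To finish the proof of (A), we must show that $p=9$ and $N\ge11$ imply $\CH=0$.

Suppose first that $K$ is timelike somewhere on $L$, and hence on an open subset. There $W\cap K^\perp$ is a hyperplane in $K^\perp$, so in a rest frame of $K$
\begin{equation}
-i_K\CH=\Omega|_W=|K|(e^{12}+e^{34}+e^{56}+e^{78})\,.
\label{nine}
\end{equation}
The left-hand side depends only on $K$. Every $\ep\in L$ with this $K$ therefore has eigenvalue $+1$ under $\G_{012}$, $\G_{034}$, $\G_{056}$ and $\G_{078}$. These conditions leave a two-plane, and the norm of $\ep$ is fixed. So the fibers of $\ep\mapsto K$ have dimension at most one.

The map then has rank at least $N-1\ge10$ at some point, and its image contains an open subset of $W$. Squaring (\ref{nine}) gives
\[
\tfrac12\CH_{abc}\CH^{ab}{}_d=-4\eta_{cd}\,.
\]
With sums over spatial indices, the $(00)$ component is $\CH_{0jk}\CH_{0jk}=8$. The spatial trace is $\frac12\CH_{ijk}\CH_{ijk}-\CH_{0jk}\CH_{0jk}=-36$. These are incompatible for real $\CH$.

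Thus $K$ is null on all of $L$. By (\ref{KU}) and the lemma, the projection of $K(L)$ to the nine-dimensional space $U$ has interior points. The semialgebraic set $K(L)$ therefore contains an open part of the nine-dimensional light cone of $W$. There $K\wedge i_K\CH=0$, because $\Omega$ vanishes on $K^\perp$. By analyticity this holds on the whole future cone. Taking $K=e_0\pm e_i$ gives $\CH_{0jk}\pm\CH_{ijk}=0$ for distinct $i,j,k$, so $\CH=0$. This completes the proof of (A).

\medskip

This conclusion differs from that of \cite{HaSa}, and the reason can be seen directly. The NC M9-branes proposed there have $\ep=(1+\tau\G^{012})\psi$ with $\CH\propto e^{012}$, or $\ep=(1+\tau\G^{789})\psi$ with $\CH\propto e^{789}$, where $\psi$ is chiral in ten dimensions. The components of (\ref{cond}) checked in \cite{HaSa} have both indices along the flux. The $(34)$ component also requires $\Omega_{34}=0$. But $\Omega_{34}$ equals $2\tau\bar\psi\G_{34}\G^{012}\psi$ or $2\tau\bar\psi\G_{34}\G^{789}\psi$, and these quadratic forms are nondegenerate for $\tau\ne0$.

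\medskip

A flux does become possible at $N=10$. Let $\ell=e_0+e_1$ and write $\ep=\chi+\G_1\zeta$ with $\chi,\zeta\in S_\ell$. For $j,k\ge2$ the bilinears are
\begin{eqnarray}
&&K^0+K^1=2|\chi|^2\,,\quad K^0-K^1=2|\zeta|^2\,,\nonumber\\
&&K^j=-2\chi^T\G_j\zeta\,,\nonumber\\
&&\Omega_{01}=-2\chi^T\zeta\,,\quad\Omega_{jk}=2\chi^T\G_{jk}\zeta\,,\label{lc}\\
&&\Omega_{0j}=\zeta^T\G_j\zeta-\chi^T\G_j\chi\,,\nonumber\\
&&\Omega_{1j}=\zeta^T\G_j\zeta+\chi^T\G_j\chi\,.\nonumber
\end{eqnarray}
Fix orthonormal $\zeta_1,\zeta_2\in S_\ell$ with $\G_\natural=-1$, and a real number $\lambda$. Let $L$ consist of the spinors with
\[
\zeta=y_1\zeta_1+y_2\zeta_2\,,\quad
\chi=\alpha+\lambda\tilde\zeta\,,\quad
\tilde\zeta=y_1\zeta_2-y_2\zeta_1\,,
\]
where $y_1,y_2\in\mathbb R$, and $\alpha\in S_\ell$ has $\G_\natural=+1$. Its dimension is $2+8=10$.

Now restrict to $j,k=2,\ldots,9$, and let $\omega$ be the K\"ahler form in (\ref{omega}). We have $\G_j\tilde\zeta=\omega_{jk}\G_k\zeta$ and $\tilde\zeta^T\zeta=0$. Substitution in (\ref{lc}) gives $K^\natural=\Omega_{01}=0$, $K^j=-2\alpha^T\G_j\zeta$ and
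\[
\Omega_{0j}=-\Omega_{1j}=\lambda\omega_{jk}K^k\,,\quad
\Omega_{jk}=\lambda\omega_{jk}(K^0-K^1)\,.
\]
Hence all components of (\ref{cond}) hold on $W=\mathbb R^{1,9}$ with
\begin{equation}
\CH=\lambda\,(e^1-e^0)\wedge\omega\,.\label{null}
\end{equation}
This is an M9-brane with a lightlike flux of arbitrary strength and ten supercharges. By (A), it has no extension to a larger $L$ when $\lambda\ne0$.

For the second part of (C), take $\zeta=0$ and
\[
(\sin\varphi\,\G_2+\cos\varphi\,\G_\natural)\chi=\chi\,,
\]
so that $N=8$. By (\ref{lc}), $K=|\chi|^2\ell$. The only nonzero components of $\Omega$ on $W=\mathbb R^{1,5}$ are $\Omega_{12}=-\Omega_{02}=|\chi|^2\sin\varphi$. Thus $\CH=-\sin\varphi\,e^{012}$ solves (\ref{cond}).

For $\sin\varphi\ne0$ this flux has a three-dimensional kernel. If it had the form (\ref{M5}), so would the kernel of $h$. But $i_vh=0$ and self-duality give $v\wedge h=0$, hence $v^2=0$, and a totally null subspace has dimension at most one. This proves (C).

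\medskip

To summarize, more than ten supercharges force an open supermembrane boundary condition to be part of a half supersymmetric one, and more than eight force self-duality on the M5-brane. The proofs are algebraic. They therefore also give pointwise necessary conditions for curved branes with varying flux, where (\ref{cond}) is the dimension-zero part of the torsion and Bianchi identities \cite{CS,HS}.

Our analysis is classical and concerns only the surface terms. Charge conservation imposes further restrictions, for instance on case (ii) \cite{SY}. We have not classified all solutions with $N=9$ or $10$. It would be interesting to do so, and to see whether the flux (\ref{null}) survives the coupling to the $E_8$ degrees of freedom of \cite{HW}.

\end{document}
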